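\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TopS}{\Sigma_{\mathrm{top}}}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\h}{\operatorname{H}}

\title{Geometric invariants of dense homomorphisms\\ and a higher Rips construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
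Castellano and Quintanilha compared the $\Sigma$-sets of a locally compact group with those of its TDLC completions along an open commensurated subgroup of type $\mathrm C_n$, for characters vanishing on that subgroup. We prove such a comparison for every continuous homomorphism with dense image and every character. We also construct locally compact completions along all closed commensurated subgroups, which answers a question of theirs. Finally, we show that the range of degrees is optimal for every $n$, by proving a converse: a character of a discrete group $Q$ lies in $\Sigma^{n+1}(Q)$ if and only if $Q$ is the quotient of a group $\Gamma$ of type $\mathrm F$ by a normal subgroup of type $\mathrm F_n$ in such a way that the character lifts into $\Sigma^\infty(\Gamma)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\Sigma$-sets of Bux, Hartmann and Quintanilha \cite{BHQ24a,BHQ24b} record along which characters a locally compact group has the compactness properties $\mathrm C_n$ and $\mathrm{CP}_n(R)$ of Abels and Tiemeyer \cite{AT97}. For discrete groups they are the invariants of Bieri, Neumann, Strebel and Renz \cite{BR88,Ren88}.

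Two transfer theorems are known for these sets. The first concerns the quotient map $\phi\colon\Gamma\to G$ by a closed normal subgroup $\Lambda$ \cite[Theorem~8.2]{BHQ24a}. The second, due to Castellano and Quintanilha \cite{CQ25} and extending work of Bonn and Sauer \cite{BS24}, concerns a totally disconnected locally compact (TDLC) completion $\phi\colon\Gamma\to G$ along an open commensurated subgroup $\Lambda$. In both, if $\Lambda$ is of type $\mathrm C_n$ and the character vanishes on $\Lambda$, then membership in $\TopS^k$ passes from $G$ to $\Gamma$ for $k\le n$, and from $\Gamma$ to $G$ for $k\le n+1$. We remove the restrictions on the map and on the character, and prove that these two ranges cannot be enlarged.

Let $\phi\colon\Gamma\to G$ be any continuous homomorphism of locally compact groups with dense image, and let $U\subseteq G$ be a compact identity neighborhood. The role of $\Lambda$ is taken by the \textbf{coarse kernel} $\phi^{-1}(U)$ (compare \cite[Chapter~7]{LV23}). It need not be a subgroup, but up to bounded distance it does not depend on $U$.

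\begin{mainprop}[Character spaces]\label{A}
Precomposition with $\phi$ identifies the characters of $G$ with the characters of $\Gamma$ that are bounded on the coarse kernel.
\end{mainprop}

For a character $\chi$ of $\Gamma$, we define $\bar\chi\colon G\to\RR$ by $\chi=\bar\chi\circ\phi$ if $\chi$ is bounded on the coarse kernel, and put $\bar\chi:=0$ otherwise. Recall that $0\in\TopS^k(G)$ means that $G$ is of type $\mathrm C_k$. We write $\Gamma_\chi:=\chi^{-1}([0,\infty[)$, and use Vietoris--Rips complexes to define compactness properties of subsets (Section~\ref{sec:prelim}).

\begin{mainthm}[$\Sigma$-sets and dense homomorphisms]\label{B}
Let $n\in\NN$ and let $\chi$ be any character of $\Gamma$. If $\phi^{-1}(U)\cap\Gamma_\chi$ is of type $\mathrm C_n$, then:
\begin{enumerate}
\item for $k\le n$, if $\bar\chi\in\TopS^k(G)$, then $\chi\in\TopS^k(\Gamma)$;
\item for $k\le n+1$, if $\chi\in\TopS^k(\Gamma)$, then $\bar\chi\in\TopS^k(G)$.
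\end{enumerate}
If it is of type $\mathrm{CP}_n(R)$, the same implications hold for the sets $\TopS^k(-;R)$.
\end{mainthm}

Given a closed subgroup $\Lambda\subseteq\Gamma$, call $\phi$ a \textbf{completion} of $(\Gamma,\Lambda)$ if its coarse kernel is at bounded distance from $\Lambda$. Quotient maps and TDLC completions are examples. Following \cite{CQ25}, $\Lambda$ \textbf{almost commutes with compacts} if for each compact $C\subseteq\Gamma$ there is a compact $C'$ with $C\Lambda\subseteq\Lambda C'$ and $\Lambda C\subseteq C'\Lambda$. It is asked in \cite[Question~3.4]{CQ25} whether all closed commensurated subgroups do so. Willis proved this when $\Gamma$ is TDLC \cite[Proposition~3.5]{CQ25}.

\begin{mainthm}[Closed commensurated subgroups]\label{C}
Let $\Lambda$ be a closed commensurated subgroup of a locally compact group $\Gamma$. Then:
\begin{enumerate}
\item $\Lambda$ is commensurate to a closed subgroup with open normalizer;
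\item $(\Gamma,\Lambda)$ has a completion;
\item $\Lambda$ almost commutes with compacts.
\end{enumerate}
\end{mainthm}

\begin{maincor}[$\Sigma$-sets of completions]\label{D}
Let $\phi\colon\Gamma\to G$ be a completion of $(\Gamma,\Lambda)$ and $\chi$ a character of $\Gamma$. Then $\chi$ factors through $\phi$ if and only if $\chi(\Lambda)=0$. If $\chi|_\Lambda\in\TopS^n(\Lambda)$, then implications 1 and 2 of Theorem~\ref{B} hold. The same is true over $R$.
\end{maincor}

The case where $\Lambda$ is open and $\chi(\Lambda)=0$ is the main theorem of \cite{CQ25}. For discrete groups with $\chi(\Lambda)\neq0$, the first implication is a close relative of the Meinert--Schmitt criterion \cite[Theorem~3.2]{MMV98}.

Classical examples show that the first range is optimal. For the second we prove a converse, valid for every discrete target and every character. A group is of \textbf{type $\mathrm F$} if it has a finite classifying complex.

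\begin{mainthm}[Higher Rips construction]\label{E}
Let $Q$ be a discrete group, $\chi\colon Q\to\RR$ a character (possibly zero), and $n\in\NN$. The following are equivalent:
\begin{enumerate}
\item $\chi\in\Sigma^{n+1}(Q)$;
\item there is an epimorphism $\phi\colon\Gamma\to Q$ with $\Gamma$ of type $\mathrm F$, with kernel of type $\mathrm F_n$, and with $\chi\circ\phi\in\Sigma^\infty(\Gamma)$.
\end{enumerate}
\end{mainthm}

In particular, the groups of type $\mathrm F_{n+1}$ are exactly the quotients of groups of type $\mathrm F$ by normal subgroups of type $\mathrm F_n$. For $n=1$ this follows from the construction of Rips \cite{Rip82}. Unlike his, our groups are not hyperbolic in general. It follows that neither range in Theorem~\ref{B}, or in the theorem of \cite{CQ25}, can be extended for any $n$ (Corollary~\ref{cor:sharp}). We do not obtain a converse for all non-discrete targets, or for the homological $\Sigma$-sets (Question~\ref{ques}).

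The proof of Theorem~\ref{B} lifts simplices one dimension at a time, as in \cite{BHQ24a,CQ25}; see also \cite{Mar19}. The new point is that the relevant fibers are uniformly close to translates of a single set. Theorem~\ref{C} builds on Willis's argument, to which we add a treatment of the identity component. Theorem~\ref{E} rests on a statement about fiber products whose case $\chi=0$ is contained in the $n$-$(n+1)$-$(n+2)$ theorem of Cohen and Shusterman \cite{CS26}, a generalization of the 1-2-3 theorem \cite{BBMS00}. In \cite[Section~7]{CS26}, kernels are improved by HNN extensions along graphs of homomorphisms. That is related to our amalgam, but there the quotient is itself of type $\mathrm{FP}_\infty$. We are not aware of Theorem~\ref{E} in the literature. We have not compared its case $\chi=0$ in detail with the recent preprint \cite{Fac26}, and claim no priority for that case.

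\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects definitions and quoted results. Proposition~\ref{A} is proved in Section~\ref{sec:char}, Theorem~\ref{C} in Section~\ref{sec:comm}, Theorem~\ref{B} and Corollary~\ref{D} in Section~\ref{sec:B}, and Theorem~\ref{E} in Section~\ref{sec:E}. Section~\ref{sec:app} contains the optimality statement and one further application.

\section{Preliminaries}\label{sec:prelim}

Locally compact groups are Hausdorff, characters are continuous homomorphisms to $\RR$, and $R$ is a nonzero commutative ring.

\subsection{Compactness properties of subsets}

Let $G$ be locally compact and let $\C(G)$ be the directed set of its compact symmetric identity neighborhoods. For $A,S\subseteq G$ with $1\in S$, the complex $\VR_S(A)$ has as simplices the finite nonempty $\sigma\subseteq A$ with $\sigma^{-1}\sigma\subseteq S$. Left translations induce isomorphisms between such complexes.

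An inclusion $X\subseteq Y$ is \textbf{$n$-trivial} if all maps $\mathbb S^i\to X$ with $0\le i<n$ are nullhomotopic in $Y$. It is \textbf{$n$-trivial over $R$} if it induces zero on $\tilde\h_i(-;R)$ for $i<n$. As in \cite{HW22}, a nonempty $A\subseteq G$ is of \textbf{type $\mathrm C_n$} if for every $C\in\C(G)$ there is $D\supseteq C$ in $\C(G)$ such that $\VR_C(A)\subseteq\VR_D(A)$ is $n$-trivial. \textbf{Type $\mathrm{CP}_n(R)$} is defined in the same way over $R$. Two subsets $A,B$ are at \textbf{bounded distance} if $A\subseteq BE$ and $B\subseteq AE$ for some $E\in\C(G)$.

\begin{lem}[Bounded distance]\label{lem:bd}
Let $A,B\subseteq G$ be nonempty and $C,D,E\in\C(G)$. Suppose that $A\subseteq BE$, that $ECE\subseteq D$, and that $\VR_{ECE}(B)\subseteq\VR_D(B)$ is $n$-trivial. Then $\VR_C(A)\subseteq\VR_D(A\cup B)$ is $n$-trivial. If also $B\subseteq AE$, then so is $\VR_C(A)\subseteq\VR_{EDE}(A)$. The same holds over $R$.

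In particular, subsets at bounded distance have the same compactness properties.
\end{lem}
\begin{proof}
Choose $f\colon A\to B$ with $f(a)\in aE$. It defines a simplicial map $\VR_C(A)\to\VR_{ECE}(B)$. In $\VR_D(A\cup B)$ this map is contiguous, hence homotopic, to the inclusion. For the second claim choose $g\colon B\to A$ likewise. Then $gf$ is contiguous to the inclusion in $\VR_{EDE}(A)$, and it factors through $\VR_{ECE}(B)\subseteq\VR_D(B)$.
\end{proof}

\subsection{Geometric invariants}

We use the following description of the $\Sigma$-sets as their definition:
\begin{align*}
\chi\in\TopS^n(G)&\iff G_\chi\text{ is of type }\mathrm C_n,\\
\chi\in\TopS^n(G;R)&\iff G_\chi\text{ is of type }\mathrm{CP}_n(R).
\end{align*}
It agrees with the original one by \cite[Lemma~3.7]{BHQ24a} and \cite[Appendix~A]{CQ25}. (Those sources use the simplicial sets of ordered simplices, which have the same homotopy types.) The set $\TopS^n(G)$ is nonempty exactly when it contains $0$, that is, when $G$ is of type $\mathrm C_n$.

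For a discrete group $H$ these are the classical sets \cite{BHQ24a,BHQ24b}, and we drop the subscript. We need the following facts, for zero and nonzero characters alike unless stated otherwise.

\begin{enumerate}
\item[(F1)] We have $\Sigma^1(H)=\Sigma^1(H;\ZZ)$, and $\Sigma^m(H)=\Sigma^2(H)\cap\Sigma^m(H;\ZZ)$ for $m\ge2$. Moreover, $\chi\in\Sigma^m(H;\ZZ)$ if and only if the trivial left module $\ZZ$ is of type $\mathrm{FP}_m$ over $\ZZ H_\chi$ \cite{BR88,Ren88}.
\item[(F2)] Let $Z$ be the universal cover of a finite classifying complex for $H$ with one vertex, and $Z_r$ the subcomplex spanned by the vertices with $\chi\ge r$. If all $Z_r$ are contractible, then $\chi\in\Sigma^\infty(H)$ \cite{Ren88}.
\item[(F3)] Let $H=H_1*_{H_0}H_2$ and $\chi(H_0)\ne0$. If $\chi|_{H_j}\in\Sigma^\infty(H_j)$ for $j=0,1,2$, then $\chi\in\Sigma^\infty(H)$. This is \cite[Theorem~3.2]{MMV98} applied to the Bass--Serre tree.
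\item[(F4)] Let $M$ be a finitely presented left module over a ring $\mathcal A$, and $m\ge1$. Then $M$ is of type $\mathrm{FP}_m$ if and only if $\Tor_i^{\mathcal A}(\prod_I\mathcal A,M)=0$ for $0<i<m$ and all sets $I$. In that case $\Tor_i^{\mathcal A}(-,M)$ commutes with direct products for $i<m$ \cite{BE74}.
\end{enumerate}

\section{Coarse kernels and character spaces}\label{sec:char}

Fix $\phi\colon\Gamma\to G$ with dense image and a character $\chi$ of $\Gamma$. For $K\in\C(G)$ and $r\ge0$, put
\[N_K:=\phi^{-1}(K),\qquad N_K^r:=\{x\in N_K\mid\chi(x)\ge-r\}.\]

\begin{lem}[Changing the neighborhood]\label{lem:window}
For all $U,K\in\C(G)$ and $r\ge0$ there is a finite $F\subseteq\Gamma$ with $N_K\subseteq N_UF$ and $N^r_K\subseteq N^0_UF$.
\end{lem}
\begin{proof}
Choose $V\in\C(G)$ with $V^3\subseteq U$. By density, finitely many sets $V\phi(g)$ cover $K$. So $N_K\subseteq N_VF_0$ with $F_0$ finite, and $N_K^r\subseteq N_V^sF_0$ for some $s$. It suffices to find $t\in N_{V^2}$ with $\chi(yt)\ge0$ for all $y\in N_V^s$, since then $F:=F_0\cup t^{-1}F_0$ works.

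If $\chi$ is unbounded on the symmetric set $N_V$, take $t\in N_V$ with $\chi(t)\ge s$. Otherwise let $b:=\sup|\chi(N_V)|$, and take $t:=u^2$, where $u\in N_V$ and $\chi(u)\ge b/2$.
\end{proof}

Thus the hypothesis of Theorem~\ref{B} does not depend on $U$, and we may assume $U\in\C(G)$. Whether $\chi$ is bounded on $N_U$ is also independent of $U$. If it is bounded, the hypothesis just says that $N_U$ is of type $\mathrm C_n$.

\begin{proof}[Proof of Proposition~\ref{A}]
Characters of $G$ are bounded on $U$, and precomposition is injective by density. Conversely, suppose $|\chi|\le b$ on $N_U$. Whenever $V^m\subseteq U$, we get $|\chi|\le b/m$ on $N_V$. Hence $\chi$ vanishes on $\ker\phi$ and induces a continuous homomorphism on the dense subgroup $\phi(\Gamma)$. As $\RR$ is complete, this extends to $G$.
\end{proof}

\section{Closed commensurated subgroups}\label{sec:comm}

Let $\Lambda$ be a closed commensurated subgroup of the locally compact group $\Gamma$, and put
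\[\nu(x):=[x\Lambda x^{-1}:x\Lambda x^{-1}\cap\Lambda].\]
The inequality $[A:A\cap C]\le[A:A\cap B][B:B\cap C]$ for subgroups $A,B,C$ gives $\nu(xy)\le\nu(x)\nu(y)$.

\begin{lem}[Bounded commensuration]\label{lem:nu}
The function $\nu$ is bounded on some open subgroup of $\Gamma$.
\end{lem}
\begin{proof}
The first step is Willis's. We have $\nu(x)\ge m$ exactly when there are $\lambda_1,\dots,\lambda_m\in\Lambda$ with $x\lambda_i^{-1}\lambda_jx^{-1}\notin\Lambda$ for $i\ne j$. Since $\Lambda$ is closed, this is an open condition on $x$. By Baire's theorem, $\nu$ is bounded on a nonempty open set. By submultiplicativity, it is bounded on every compact set.

Next let $\gamma\colon\RR\to\Gamma$ be a one-parameter subgroup. Let $H$ be the Schlichting completion of $(\Gamma,\Lambda)$ formed with the \emph{discrete} topology on $\Gamma$ (see \cite[Section~3]{SW13}). It is a TDLC group with a compact open subgroup $L$ such that $\nu(x)=[hLh^{-1}:hLh^{-1}\cap L]$ whenever $h\in H$ is the image of $x$. The scale
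\[s(h):=\min\{[hVh^{-1}:hVh^{-1}\cap V]\mid V\le H\text{ compact open}\}\]
is a positive integer and satisfies $s(h^m)=s(h)^m$ for $m\ge1$ \cite{Wil94,Wil01}. The image $h$ of $\gamma(1)$ has roots of all orders, so $s(h)=1$. Thus $hVh^{-1}\subseteq V$ for some compact open subgroup $V$, and
\[\nu(\gamma(m))\le[L:L\cap V]\,[V:V\cap L]\qquad\text{for all }m\in\NN.\]
The same argument applies to $t\mapsto\gamma(-t)$. Since $\gamma([0,1])$ is compact, $\nu$ is bounded on $\gamma(\RR)$.

The identity component $\Gamma^\circ$ is a product of a compact subgroup and finitely many one-parameter subgroups \cite{Iwa49}, \cite[Section~4.13]{MZ55}. So $\nu$ is bounded on $\Gamma^\circ$. By van Dantzig's theorem for $\Gamma/\Gamma^\circ$, there is an open subgroup of the form $\Gamma^\circ C$ with $C$ compact, and $\nu$ is bounded on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) By the Bergman--Lenstra theorem \cite[Theorem~6]{BL89}, if $\nu$ is bounded on a subgroup $O$, then $\Lambda$ is commensurate to a subgroup $\Lambda'$ normalized by $O$. Take $O$ open, using Lemma~\ref{lem:nu}. The closure of $\Lambda'$ is normalized by $O$. It is a finite union of cosets of $\overline{\Lambda\cap\Lambda'}\subseteq\Lambda$, so it is commensurate to $\Lambda$.

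(2) Commensurate subgroups are at bounded distance, so we may assume that $\Lambda$ has open normalizer. Let $\mathcal M$ be the set of finite intersections of conjugates of $\Lambda$. Its members are commensurate to $\Lambda$ and have open normalizers. The sets $MV$ with $M\in\mathcal M$ and $V\in\C(\Gamma)$ form a filter base that is invariant under conjugation. If $W\in\C(\Gamma)$ normalizes $M$ and $W^2\subseteq V$, then $(MW)(MW)^{-1}\subseteq MV$. Hence these sets are a base of identity neighborhoods for a group topology $\tau$, coarser than the given one.

Fix $V_0\in\C(\Gamma)$ normalizing $\Lambda$. We claim that the symmetric set $\Lambda V_0$ is $\tau$-precompact. Given $M$ and $V$, choose a finite $F$ with $V_0\subseteq FV$. For $f\in F$, the group $\Lambda$ is commensurate to $fMf^{-1}$, so finitely many left cosets of $M$ cover $\Lambda f$. Thus finitely many left translates of $MV$ cover $\Lambda V_0$, as claimed.

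By Weil's theorem \cite{Wei37}, a Hausdorff group with a precompact identity neighborhood is a dense subgroup of a locally compact group, in which precompact sets have compact closure. Applied to the Hausdorff quotient of $(\Gamma,\tau)$, this gives a continuous $\phi\colon\Gamma\to G$ with dense image that induces $\tau$. Then $N_U\subseteq\Lambda V_0$ for some $U\in\C(G)$, and $\Lambda\subseteq N_K$ for some $K\in\C(G)$. By Lemma~\ref{lem:window}, $\phi$ is a completion.

(3) Take a completion $\phi$ and a compact $C\subseteq\Gamma$. The set $\phi(C\Lambda)$ is relatively compact, so $C\Lambda$ lies in some $N_K$, and hence in $\Lambda C'$ for a compact $C'$. The other inclusion follows by applying this to $C^{-1}$ and taking inverses.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{sec:B}

We keep the notation of Section~\ref{sec:char} and put $A:=\Gamma_\chi$ and $B:=N_U^0$. We assume that $B$ is of type $\mathrm C_n$, and indicate the changes for type $\mathrm{CP}_n(R)$ as we go. We compare the two filtrations
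\[X_C:=\VR_C(A)\quad(C\in\C(\Gamma)),\qquad Y_K:=\VR_{N_K}(A)\quad(K\in\C(G)).\]
Note that $X_C\subseteq Y_K$ if $\phi(C)\subseteq K$.

\subsection{From $G$ to the filtration $(Y_K)$}

\begin{lem}[The image of the half-space]\label{lem:image}
We have $\bar\chi\in\TopS^k(G)$ if and only if each $Y_K$ includes $k$-trivially into some $Y_{K'}$. The same holds over $R$.
\end{lem}
\begin{proof}
The maps $Y_K\to\VR_K(\phi(A))$ induced by $\phi$ commute with the inclusions. They are homotopy equivalences: for any section $s$ of $A\to\phi(A)$, the map $s\phi$ is contiguous to the identity. By Lemma~\ref{lem:bd}, it remains to see that $\phi(A)\subseteq G_{\bar\chi}$ is at bounded distance from $G_{\bar\chi}$.

Given $g\in G_{\bar\chi}$, choose $x$ with $\phi(x)\in gU$. If $\chi$ is unbounded on $N_U$, there is $t\in N_U$ with $xt\in A$. Otherwise $\chi(x)\ge\min\bar\chi(U)$, so a single $t\in\Gamma$, independent of $g$, satisfies $xt\in A$. In both cases $g^{-1}\phi(xt)$ lies in a fixed compact set.
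\end{proof}

\subsection{From $(Y_K)$ to $\Gamma$}

\begin{lem}[Uniformity of the fibers]\label{lem:fibers}
Let $n\ge1$. For all $C\in\C(\Gamma)$ and $K\in\C(G)$ there are $C'\supseteq C$ and $K'\supseteq K$ such that, for every $a\in A$, the inclusion
\[\VR_C(A\cap aN_K)\subseteq\VR_{C'}(A\cap aN_{K'})\]
is $n$-trivial (respectively, $n$-trivial over $R$).
\end{lem}
\begin{proof}
We first find $r\ge0$ such that every $a\in A$ admits $y\in B$ with
\begin{equation}\label{eq:center}
\chi(y)\le\chi(a)\qquad\text{and}\qquad A\cap aN_K\subseteq ay^{-1}N^r_{UKU}.
\end{equation}
If $\chi$ is bounded on $N_K$, take $y=1$ and $r=\sup|\chi(N_K)|$. Otherwise $\chi(B)$ is unbounded above. Since $n\ge1$, some $\VR_D(B)$ is connected, and we put $r:=\max\chi(D)$. The set $\chi(B)$ contains $0$ and has no gap longer than $r$. So there is $y\in B$ with $0\le\chi(a)-\chi(y)\le r$, and \eqref{eq:center} follows.

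Put $a':=ay^{-1}\in A$. By Lemma~\ref{lem:window} there is $E\in\C(\Gamma)$, independent of $a$, with $A\cap aN_K\subseteq a'BE$. Also $a'B\subseteq A\cap aN_{U^2}$. Let $K':=K\cup U^2$, and choose $C'$ such that $\VR_{ECE}(B)\subseteq\VR_{C'}(B)$ is $n$-trivial. Translating by $a'$ and applying Lemma~\ref{lem:bd} finishes the proof.
\end{proof}

\begin{lem}[Retracting the $n$-skeleton]\label{lem:retract}
Suppose $\phi(C)\subseteq K$. There are $D\supseteq C$, $K'\supseteq K\cup\phi(D)$, and a continuous map $\rho\colon Y_K^{(n)}\to X_D$ that restricts to the inclusion on $X_C^{(n)}$ and is homotopic in $Y_{K'}$ to the inclusion.

In the homological case the same holds for a map of augmented $R$-chain complexes, up to chain homotopy.
\end{lem}
\begin{proof}
For $j=0,\dots,n$ we construct increasing sets $C_j$, $K_j$ and define $\rho$ on $Y_K^{(j)}$ so that:
\begin{itemize}
\item[$(\star)$] if $\sigma$ is a simplex of dimension at most $j$ and $a$ is any vertex of $\sigma$, then $\rho(\sigma)$ lies in $\VR_{C_j}(A\cap aN_{K_j})$.
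\end{itemize}
On vertices take the identity, with $C_0:=C$ and $K_0:=K$.

For $j\ge1$, apply Lemma~\ref{lem:fibers} to $C_{j-1}$ and $L:=KK_{j-1}K$, obtaining $C_j$ and $L'$. Let $\sigma$ be a $j$-simplex and fix a vertex $a$ of it. All vertices of $\sigma$ lie in $aN_K$, so $(\star)$ shows that $\rho(\partial\sigma)$ lies in $\VR_{C_{j-1}}(A\cap aN_L)$. Hence $\rho$ extends over $\sigma$ with image in $\VR_{C_j}(A\cap aN_{L'})$. If $\sigma$ belongs to $X_C$, we choose the inclusion as the extension. Then $(\star)$ holds with $K_j:=KL'K$.

Put $D:=C_n$ and $K':=K_n^3\cup\phi(D)$. For a simplex $\sigma$ of $Y_K^{(n)}$, let $\Xi(\sigma)$ be the full simplex on the set $A\cap\sigma N_{K_n}$. It is a contractible subcomplex of $Y_{K'}$, it increases with $\sigma$, and it contains both $\sigma$ and $\rho(\sigma)$. Induction over skeleta gives a homotopy carried by $\Xi$.

In the homological case, $\rho(\partial\sigma)$ is a reduced cycle, and we let $\rho(\sigma)$ be a chain bounding it in the same subcomplex. The acyclic carrier theorem gives the chain homotopy.
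\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Given $C$, Lemma~\ref{lem:image} provides $K\supseteq\phi(C)$ such that $X_C\subseteq Y_K$ is $k$-trivial. Take $D$ and $\rho$ from Lemma~\ref{lem:retract}. For $i<k\le n$, an $i$-sphere in $X_C$ may be pushed into $X_C^{(i)}$, and then bounds a disk in $Y_K^{(n)}$. The image of this disk under $\rho$ fills the sphere in $X_D$.

(2) Given $K$, choose $C$ with $\phi(C)\subseteq K$, and take $D,K',\rho$ from Lemma~\ref{lem:retract}. Choose $D'$ such that $X_D\subseteq X_{D'}$ is $k$-trivial, and put $K'':=K'\cup\phi(D')$. For $i<k\le n+1$, an $i$-sphere in $Y_K$ may be pushed into $Y_K^{(n)}$. In $Y_{K'}$ it is homotopic to its image under $\rho$, which is nullhomotopic in $X_{D'}\subseteq Y_{K''}$. Now apply Lemma~\ref{lem:image}.

Over $R$, replace spheres by reduced cycles and disks by chains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
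Choose $U$ and a compact $C$ with $\Lambda\subseteq N_U\subseteq\Lambda C$. Then $\chi$ is bounded on $N_U$ exactly when $\chi(\Lambda)=0$, and Proposition~\ref{A} gives the first claim.

Choose $t\in\Lambda$ with $\chi(t)\ge\max\chi(C)$ if $\chi(\Lambda)\neq0$, and $t=1$ otherwise. Then $\Lambda_\chi\subseteq N_U^0\subseteq\Lambda_\chi t^{-1}C$. As $\Lambda$ is closed, the compactness properties of $\Lambda_\chi$ are the same in $\Lambda$ as in $\Gamma$. So Lemma~\ref{lem:bd} shows that Theorem~\ref{B} applies.
\end{proof}

\section{Proof of Theorem~\ref{E}}\label{sec:E}

All groups in this section are discrete, and pullbacks of $\chi$ are again denoted by $\chi$. Call an epimorphism as in condition 2 of Theorem~\ref{E} an \textbf{$n$-cover} of $(Q,\chi)$. If one exists, then $\chi\in\Sigma^{n+1}(Q)$ by Theorem~\ref{B}. We construct $n$-covers by induction on $n$, for all pairs $(Q,\chi)$ at once. The inductive step takes an $n$-cover $\Gamma\to Q$, then an $n$-cover of the fiber product $\Gamma\times_Q\Gamma$, and amalgamates.

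\subsection{Two criteria}

Let $S$ be a finite family of elements of a group $H$ with character $\chi$. A word in $S^{\pm1}$ is \textbf{admissible} if all its prefixes represent elements of $H_\chi$. Let $X$ be the subgraph spanned by $H_\chi$ in the Cayley graph for $S$, so that admissible words are the paths in $X$ starting at $1$. By definition, $\chi\in\Sigma^1(H)$ if and only if $X$ is connected for some $S$. We then call $S$ \textbf{connecting}; such a family generates $H$. Let $X_r$ arise from $X$ by attaching disks along all closed paths of length at most $r$.

\begin{lem}[$\Sigma^2$ via words]\label{lem:words}
Let $S$ be connecting. Then $\chi\in\Sigma^2(H)$ if and only if $\pi_1(X_r)=1$ for large $r$, and $\chi\in\Sigma^2(H;\ZZ)$ if and only if $\h_1(X_r)=0$ for large $r$.
\end{lem}
\begin{proof}
Fix an admissible word $w_h$ for each $h\in H_\chi$. Send an edge $\{a,b\}$ of $\VR_C(H_\chi)$ with $\chi(a)\le\chi(b)$ to the path reading $w_{a^{-1}b}$ from $a$. This path lies in $X$ and has length bounded in terms of $C$. So we obtain a map $\VR_C(H_\chi)^{(2)}\to X_r$ for large $r$. Conversely, the identity on vertices extends to $X_r\to\VR_D(H_\chi)$ for large $D$. Both composites move each edge to a path of bounded length with the same endpoints. On $1$-skeleta they are therefore homotopic to the inclusions, after enlarging $r$ or $D$. Since $\pi_1(X)\to\pi_1(X_r)$ is onto, the claims follow.
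\end{proof}

If $r\ge2$ and $\pi_1(X_r)=1$, any two admissible words for the same element are related by a sequence of admissible words, in which each step inserts or deletes a subword of length at most $r$ representing $1$.

For the second criterion, fix a set $I$. Let $W(H)$ be the right $\ZZ H$-module
\[W(H):=\bigcup_{r\in\RR}\ \prod_I\ZZ[\{h\in H\mid\chi(h)\ge r\}]\ \subseteq\ \prod_I\ZZ H.\]

\begin{lem}[Bieri--Eckmann along a character]\label{lem:BE}
Let $\chi\in\Sigma^1(H)$ and $m\ge1$. Then $\chi\in\Sigma^m(H;\ZZ)$ if and only if $\h_i(H;W(H))=0$ for $0<i<m$ and all $I$.
\end{lem}
\begin{proof}
For $\chi=0$ this is (F4). Otherwise choose $t$ with $\chi(t)>0$. Then $\ZZ H=\bigcup_j\ZZ H_\chi t^{-j}$ is a flat left $\ZZ H_\chi$-module, and $(\prod_I\ZZ H_\chi)\otimes_{\ZZ H_\chi}\ZZ H=W(H)$. A free $\ZZ H$-resolution of $\ZZ$ is thus a flat $\ZZ H_\chi$-resolution, and
\[\h_i(H;W(H))=\Tor_i^{\ZZ H_\chi}\Bigl(\prod_I\ZZ H_\chi,\ZZ\Bigr).\]
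Now use (F1) and (F4).
\end{proof}

Let $N\trianglelefteq H$ be of type $\mathrm F_n$, with $n\ge1$ and $\chi(N)=0$. Then $W(H)$ is a directed union of products of free $\ZZ N$-modules, so (F4) gives
\begin{equation}\label{eq:rows}
\h_0(N;W(H))=W(H/N),\qquad \h_q(N;W(H))=0\quad\text{for }0<q<n.
\end{equation}

\subsection{The case $n=0$}

\begin{lem}[Covering by a mapping torus]\label{lem:base}
If $\chi\in\Sigma^1(Q)$, then $(Q,\chi)$ has a $0$-cover.
\end{lem}
\begin{proof}
If $\chi=0$, use a finitely generated free group. Otherwise choose a connecting family $S$ with $\chi(s)\ge0$ for all $s\in S$, and $\tau\in Q$ with $\chi(\tau)>0$. Choose admissible words $w_s$ representing $\tau^{-1}s\tau$. The group
\[\Gamma:=\langle S,t\mid st=tw_s\ (s\in S)\rangle\]
maps onto $Q$, with $t\mapsto\tau$. Its presentation complex is the mapping torus of a self-map of a rose. It is aspherical, because its infinite cyclic cover is a mapping telescope of roses. So $\Gamma$ is of type $\mathrm F$.

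Let $Z$ be the universal cover. Call $g\in\Gamma$ the base of the following cells: the vertex $g$, the edges from $g$ to $gs$ and to $gt$, and the $2$-cells whose boundaries read $stw_s^{-1}t^{-1}$ from $g$. Among the vertices of any cell, $\chi$ is minimal at the base. So the subcomplex $Z_r$ of (F2) is the union of the cells whose base has $\chi\ge r$.

The suspension semiflow of the mapping torus lifts to $Z$. Since each $w_s$ is admissible, the semiflow preserves every $Z_r$, and its time-one map sends $Z_r$ into $Z_{r+\chi(t)}$. A sphere in $Z_r$ bounds a disk in $Z$, and flowing for long enough moves that disk into $Z_r$, while the sphere stays in $Z_r$. Thus $Z_r$ is contractible, and (F2) applies.
\end{proof}

\subsection{Fiber products}

\begin{prop}[$\Sigma$-sets of a symmetric fiber product]\label{prop:fiber}
Let $\phi\colon\Gamma\to Q$ be an epimorphism with kernel $N$ of type $\mathrm F_n$, and put
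\[P:=\{(g,h)\in\Gamma\times\Gamma\mid\phi(g)=\phi(h)\}.\]
If $\chi\in\Sigma^{n+2}(Q)$ and $\chi\in\Sigma^{n+1}(\Gamma)$, then $\chi\in\Sigma^{n+1}(P)$.
\end{prop}
\begin{proof}
Let $S$ be a connecting family for $\Gamma$. Its image is connecting for $Q$.

\emph{Step 1: the case $n=0$.} Choose $r\ge2$ as in Lemma~\ref{lem:words} for $Q$. Let $T\subseteq N$ be the finite set of elements of $N$ represented by words of length at most $r$. We claim that the elements $(s,s)$ and $(1,a)$, with $s\in S$ and $a\in T$, are connecting for $P$.

Let $(g,h)\in P_\chi$. Admissible words for $g$ and $h$ represent the same element of $Q$, so they are related by steps $uv\leftrightarrow u\rho v$ with $\rho$ representing an element of $T$. For each step, consider the path
\[(g,uv)\ \rightsquigarrow\ (gv^{-1},u)\ \to\ (gv^{-1},u\rho)\ \rightsquigarrow\ (g,u\rho v),\]
whose first and last parts use the letters $(s,s)$. Its $\chi$-values are those of prefixes of the two words, so it stays in $P_\chi$. Hence $(g,h)$ is joined to $(g,g)$, which is joined to $(1,1)$.

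\emph{Step 2: for $n\ge1$, we have $\chi\in\Sigma^{n+1}(P;\ZZ)$.} Put $N':=N\times1$ and $N'':=1\times N$, so that $P/N'\cong\Gamma\cong P/N''$. Theorem~\ref{B} gives $\chi\in\Sigma^n(P)$. By Lemma~\ref{lem:BE}, we must show $\h_n(P;W(P))=0$.

Consider the Lyndon--Hochschild--Serre spectral sequence of $N'\trianglelefteq P$. By \eqref{eq:rows} and $\h_n(\Gamma;W(\Gamma))=0$, the group $\h_n(P;W(P))$ is a quotient of $\h_0(P;\h_n(N';W(P)))$. We claim that the first projection induces an isomorphism
\begin{equation}\label{eq:coinv}
\h_0(N'';\h_n(N';W(P)))\cong\h_n(N;W(\Gamma)).
\end{equation}
To see this, take a free $\ZZ N$-resolution $F_*\to\ZZ$ that is finitely generated up to degree $n$, and let $J:=\ker(F_n\to F_{n-1})$. For free right $\ZZ N$-modules $W_i$, the $n$-cycles of $(\prod W_i)\otimes_NF_*$ form the group $\prod(W_i\otimes_NJ)$. Therefore
\[\h_n\Bigl(N;\prod W_i\Bigr)=\operatorname{coker}\Bigl(\bigl(\prod W_i\bigr)\otimes_NJ\to\prod(W_i\otimes_NJ)\Bigr).\]
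Take every $W_i$ to be $\ZZ[\{p\in P\mid\chi(p)\ge r\}]$, with $N$ acting as $N'$. The group $N''$ commutes with $N'$ and acts through the $W_i$. Since it is finitely generated, its coinvariants commute with products, as well as with cokernels and tensor products. Taking $N''$-coinvariants thus replaces each $W_i$ by $\ZZ[\{g\in\Gamma\mid\chi(g)\ge r\}]$ in the formula. Passing to the direct limit over $r$ gives \eqref{eq:coinv}.

It follows that $\h_0(P;\h_n(N';W(P)))=\h_0(Q;\h_n(N;W(\Gamma)))$. This is the term $E^2_{0,n}$ in the spectral sequence of $N\trianglelefteq\Gamma$ with coefficients $W(\Gamma)$. By \eqref{eq:rows}, the only differential that can hit it comes from $\h_{n+1}(Q;W(Q))$, which vanishes because $\chi\in\Sigma^{n+2}(Q)$. So $E^2_{0,n}$ embeds in $\h_n(\Gamma;W(\Gamma))=0$.

For $n\ge2$ we already know $\chi\in\Sigma^2(P)$, so (F1) completes the proof in that case.

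\emph{Step 3: the case $n=1$.} Let $T$ be a finite generating set of $N$. The letters $(s,s)$, $(a,1)$, $(1,a)$, with $s\in S$ and $a\in T$, are connecting for $P$. Let $X$ be the associated graph. By Step 2 and Lemma~\ref{lem:words}, it suffices to show that $\pi_1(X_r)$ is abelian for large $r$.

Choose $r_0\ge2$ as in Lemma~\ref{lem:words} for $\Gamma$ and the family $S\sqcup T$. For large $r$, the following moves are homotopies in $X_r$. They preserve admissibility because $\chi(N)=0$.
\begin{itemize}
\item[(i)] Move a letter $(a,1)^{\pm1}$ to the right past one other letter, replacing it by a word in $T\times1$.
\item[(ii)] Let $\rho$ be a word of length at most $r_0$ in the letters $(s,s)$ and $(1,a)$ that represents an element of $N'$, and let $u_\rho$ be a fixed word in $T\times1$ for that element. Replace $\rho$ by $u_\rho$, or insert $\rho u_\rho^{-1}$ at a place where the result is admissible.
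\end{itemize}
Given a loop at $(1,1)$, use (i) to move all letters from $T\times1$ to the right end. The remaining letters project, in the second coordinate, to an admissible word representing $1\in\Gamma$. That word can be reduced to the empty word by inserting and deleting relators of length at most $r_0$. Imitate each step by (ii), and move the new letters from $T\times1$ to the right end by (i). This shows that the loop is homotopic to a word in $T\times1$.

By symmetry, every loop is also homotopic to a word in $1\times T$. For $r\ge4$, a loop of the first kind commutes with a loop of the second kind, since all the commutator squares involved lie in $N\times N\subseteq P_\chi$. Hence $\pi_1(X_r)$ is abelian.
\end{proof}

\subsection{The inductive step}

Assume Theorem~\ref{E} for $n$, and let $\chi\in\Sigma^{n+2}(Q)$. Choose an $n$-cover $\phi\colon\Gamma\to Q$ with kernel $N$, and let $P$ be its fiber product. By Proposition~\ref{prop:fiber} and the induction hypothesis, $(P,\chi)$ has an $n$-cover
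\[q=(q_1,q_2)\colon\Delta\to P,\]
whose kernel we call $M$. The maps $\iota_j(x):=(x,q_j(x))$ embed $\Delta$ into $\Delta\times\Gamma$. Amalgamating along $\iota_1$ and $\iota_2$, we obtain
\[\Gamma^+:=(\Delta\times\Gamma)*_\Delta(\Delta\times\Gamma).\]
Since $\phi q_1=\phi q_2$, the maps $(x,g)\mapsto\phi(g)$ on the two factors define an epimorphism $\phi^+\colon\Gamma^+\to Q$. The next proposition completes the proof of Theorem~\ref{E}.

\begin{prop}[Improving the kernel]
The map $\phi^+$ is an $(n+1)$-cover of $(Q,\chi)$.
\end{prop}
\begin{proof}
The vertex and edge groups are of type $\mathrm F$, hence so is $\Gamma^+$. We have $\chi\in\Sigma^\infty(\Delta)$, and Theorem~\ref{B} for the projection $\Delta\times\Gamma\to\Gamma$ gives $\chi\in\Sigma^\infty(\Delta\times\Gamma)$. The edge group maps onto $Q$. So $\chi\in\Sigma^\infty(\Gamma^+)$, by (F3) if $\chi\ne0$ and by type $\mathrm F$ otherwise.

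It remains to show that $N^+:=\ker\phi^+$ is of type $\mathrm F_{n+1}$. Because the edge group maps onto $Q$, the group $N^+$ is transitive on the edges of the Bass--Serre tree. Thus
\[N^+=V_1*_EV_2,\qquad V_j=\Delta_j\times N,\qquad E=q^{-1}(N\times N),\]
where $\Delta_j$ is a copy of $\Delta$. Put $M_1:=q^{-1}(N\times1)$ and $M_2:=q^{-1}(1\times N)$. Then $E=M_1M_2$, and $q_j$ induces an isomorphism $M_j/M\cong N$. The groups $M_j$, $E$ and $V_j$ are extensions of groups of type $\mathrm F_n$, so they and $N^+$ are of type $\mathrm F_n$.

\emph{Finite generation.} Write $x_j\in\Delta_j$ for the copy of $x\in\Delta$, and put
\[\theta_1(x):=x_1^{-1}x_2,\qquad\theta_2(x):=x_2^{-1}x_1.\]
For $x\in M_j$, the amalgamation $\iota_1(x)=\iota_2(x)$ says that $\theta_j(x)$ is the element $(1,q_j(x))$ of $V_j$. Hence $N^+$ is generated by $\Delta_1$ and $\Delta_2$. This settles the case $n=0$.

\emph{Finite presentability, for $n\ge1$.} Choose finite generating sets of $M$, $M_1$ and $M_2$. Let $\tilde N$ be the quotient of $\Delta_1*\Delta_2$ by the following relations:
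\begin{itemize}
\item $x_1=x_2$ for each generator $x$ of $M$;
\item $\theta_j(x)$ centralizes $\Delta_j$ for each generator $x$ of $M_j$, where $j=1,2$.
\end{itemize}
Then $\tilde N$ is finitely presented and maps onto $N^+$.

In $\tilde N$ we have $\theta_j(xy)=y_j^{-1}\theta_j(x)y_j\,\theta_j(y)$. So the elements $x$ for which $\theta_j(x)$ centralizes $\Delta_j$ form a subgroup, on which $\theta_j$ is a homomorphism. This subgroup contains $M_j$, and $\theta_j$ is trivial on $M$. We therefore obtain homomorphisms
\[V_j\to\tilde N,\qquad(y,q_j(x))\mapsto y_j\theta_j(x)\qquad(y\in\Delta,\ x\in M_j).\]
They send $\iota_1(x)$ and $\iota_2(x)$ both to $x_2$ if $x\in M_1$, and both to $x_1$ if $x\in M_2$. Thus they agree on $E$ and define a map $N^+\to\tilde N$. It is the identity on $\Delta_1$ and $\Delta_2$, so $N^+\cong\tilde N$. This settles the case $n=1$.

\emph{Type $\mathrm{FP}_{n+1}$, for $n\ge2$.} Let $W:=\prod_I\ZZ N^+$, which is a product of free modules over every subgroup. By (F1) and (F4), it suffices to prove $\h_n(N^+;W)=0$. We have $\h_{n-1}(E;W)=0$, so by the Mayer--Vietoris sequence it is enough that
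\begin{equation}\label{eq:MV}
\h_n(E;W)\to\h_n(V_1;W)\oplus\h_n(V_2;W)
\end{equation}
be surjective. We show that the image of $\h_n(M_1;W)$ is the first summand. By symmetry, the image of $\h_n(M_2;W)$ is then the second.

The inclusion $M_1\to V_2$ factors through $\Delta_2$, and $\h_n(\Delta_2;W)=0$ because $\Delta$ is of type $\mathrm F$. So the second component vanishes. For the first, note that $\iota_1$ maps the extension $M\to M_1\to N$ to the extension $\Delta_1\to V_1\to N$, inducing the identity on $N$. Since $M$ is of type $\mathrm F_n$ and $\Delta_1$ of type $\mathrm F$, their spectral sequences give a surjection and an isomorphism
\[\h_n(M_1;W)\twoheadrightarrow\h_n(N;W_M),\qquad\h_n(V_1;W)\cong\h_n(N;W_{\Delta_1}),\]
where subscripts denote coinvariants. The map $W_M\to W_{\Delta_1}$ is a product of copies of the surjection $\ZZ[N^+/M]\to\ZZ[N^+/\Delta_1]$. The target of that surjection is a free right $\ZZ N$-module, so it splits. Hence $\h_n(N;W_M)\to\h_n(N;W_{\Delta_1})$ is onto, and so is \eqref{eq:MV}.
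\end{proof}

\section{Applications}\label{sec:app}

\subsection{Optimality of the ranges}

Let $\beta_m\colon(F_2)^m\to\ZZ$ send all standard generators of a product of $m\ge1$ free groups of rank two to $1$. Its kernel is of type $\mathrm F_{m-1}$ but not $\mathrm{FP}_m(R)$ \cite{BB97}. Likewise, $\beta_m$ lies in $\Sigma^{m-1}((F_2)^m)$ but not in $\Sigma^m((F_2)^m;R)$ \cite{MMV98}.

\begin{cor}[Both ranges are optimal]\label{cor:sharp}
For every $n\in\NN$, each of the following occurs for an epimorphism $\Gamma\to G$ between discrete groups of type $\mathrm F$, with kernel of type $\mathrm F_n$, and a nonzero character $\bar\chi$ of $G$ with pullback $\chi$:
\begin{enumerate}
\item $\bar\chi\in\Sigma^\infty(G)$, but $\chi\notin\Sigma^{n+1}(\Gamma;R)$;
\item $\chi\in\Sigma^\infty(\Gamma)$, but $\bar\chi\notin\Sigma^{n+2}(G;R)$.
\end{enumerate}
Both also occur for the zero character, if one does not require type $\mathrm F$ of the group where the property fails.
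\end{cor}
\begin{proof}
For (1), take $\beta_{n+1}\colon(F_2)^{n+1}\to\ZZ$. For (2), take an $n$-cover of $((F_2)^{n+2},\beta_{n+2})$. For the zero character, take $\ker\beta_{n+1}\to1$ and an $n$-cover of $(\ker\beta_{n+2},0)$, respectively.
\end{proof}

Since $\Sigma^k\subseteq\Sigma^k(-;R)$, these examples apply to both the homotopical and the homological statements.

\subsection{A complete description of the $\Sigma$-sets}

Corollary~\ref{D} covers all characters of $\Gamma$, so it can determine the $\Sigma$-sets of $\Gamma$ entirely.

\begin{cor}[Commensurated abelian subgroups]
Let $\Lambda\subseteq\Gamma$ be a closed, commensurated, compactly generated abelian subgroup, and let $\phi\colon\Gamma\to G$ be a completion. If $G$ is of type $\mathrm C_k$, then
\[\TopS^k(\Gamma)=\phi^*\TopS^k(G)\ \cup\ \{\chi\mid\chi(\Lambda)\ne0\}.\]
Otherwise $\TopS^k(\Gamma)$ is empty.
\end{cor}
\begin{proof}
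Every character of $\Lambda$ lies in $\TopS^\infty(\Lambda)$ \cite[Section~1.1]{BHQ24a}. By Corollary~\ref{D}, we have $\chi\in\TopS^k(\Gamma)$ if and only if $\bar\chi\in\TopS^k(G)$.
\end{proof}

Our proof of Theorem~\ref{E} uses amalgams, which do not preserve local compactness unless the edge group is open. It also uses the homotopical set $\Sigma^2(Q)$ in Step 1 of Proposition~\ref{prop:fiber}. We therefore leave the following open.

\begin{ques}\label{ques}
Let $G$ be locally compact and $\bar\chi\in\TopS^{n+1}(G)$, with $n\geq1$. Is there always a homomorphism $\phi\colon\Gamma\to G$ from a locally compact group, with dense image and coarse kernel of type $\mathrm C_n$, such that $\bar\chi\circ\phi\in\TopS^\infty(\Gamma)$? Does the homological analogue hold, at least for discrete $G$?
\end{ques}

\end{document}
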